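\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\co}{\overline{\operatorname{co}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\begin{document}

\title[Nonsurjective Hausdorff isometries]{Nonsurjective Hausdorff isometries of hyperspaces: the Gruber--Lettl theorem for arbitrary norms}
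\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ and $Y$ be real normed spaces with $\dim Y\le\dim X<\infty$. We prove that every Hausdorff isometry $F$ from the nonempty compact convex subsets of $X$ into those of $Y$ has the form
\[
F(A)=T[A]+D,
\]
where $T:X\to Y$ is a surjective linear isometry and $D$ is a fixed compact convex set. Gruber and Lettl proved this for the Euclidean norm in 1980. For arbitrary Banach spaces, we characterize the isometries of this form, both for compact and for bounded closed convex sets, by a coarse condition on the range. For compact convex sets, the representation is Hyers--Ulam stable with the sharp constant $2$ if the norm is smooth, and it is unstable for every polyhedral norm in finite dimension at least two. We also construct finite-dimensional spaces $X$ and $Y$ such that the hyperspace of $X$ embeds isometrically into that of $Y$, although $X$ does not embed isometrically into $Y$.
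\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MazurUlam}, the metric of a real normed space determines its affine structure. An isometry that is not onto need not be affine, and much of the later theory asks what survives in that case. Figiel \cite{Figiel} showed that such a map, normalized to fix the origin, has a contractive linear left inverse on the span of its range. Godefroy and Kalton \cite{GodefroyKalton} showed that a separable Banach space that embeds isometrically into another one also embeds linearly isometrically. For $\eps$-isometries, surjectivity can be dropped between spaces of the same finite dimension, by Bhatia and \v{S}emrl \cite{BhatiaSemrl} and Dilworth \cite{Dilworth}. In general it can be replaced by a coarse density condition, as in the work of Dilworth \cite{Dilworth}, \v{S}emrl and V\"ais\"al\"a \cite{SemrlVaisala}, and Vestfrid \cite{Vestfrid}. Without any condition on the range, one has the weak stability theory of Cheng, Dong and Zhang \cite{ChengDongZhang} and Cheng and Dong \cite{ChengDong}.

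The set-valued theory began with two theorems on the compact convex subsets of Euclidean space. In 1975, Schneider \cite{Schneider1975} proved that the surjective Hausdorff isometries of this hyperspace come from rigid motions. In 1980, Gruber and Lettl \cite{GruberLettl} determined all isometries of the hyperspace \emph{into} itself. Each is a rigid motion followed by Minkowski addition of a fixed compact convex set $D$. Unless $D$ is a point, such a map is not surjective and sends no singleton to a singleton.

Schneider's theorem has since been extended a long way. Foertsch \cite{Foertsch} proved it for a class of geodesic spaces that contains the finite-dimensional strictly convex spaces. Zhou, Zhang and Liu treated compact convex sets in Banach spaces under a smoothness hypothesis \cite{ZZL2018}, and additive isometries in finite dimensions \cite{ZZL2021}. Cheng and Zheng \cite{ChengZheng2021,ChengZheng2022} established the preservation of singletons, for bounded closed convex sets in Asplund spaces and for compact convex sets in all Banach spaces, and obtained the full representation under convexity or smoothness assumptions. Recently, Cheng, He, Liu and Zheng \cite{CHLZ} proved the representation for bounded closed convex sets in arbitrary Banach spaces. All these results concern surjective maps. To our knowledge, the theorem of Gruber and Lettl has not been extended to general norms, even in finite dimensions.

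For a real Banach space $X$, let $\cC(X)$ be the space of nonempty bounded closed convex subsets of $X$ with the Hausdorff metric, and let $\cK(X)$ be the subspace of compact ones. Write $A\oplus D=\overline{A+D}$. In this paper an \emph{isometry} is a distance-preserving map, and it is never assumed to be onto. We show that the theorem of Gruber and Lettl holds for every finite-dimensional norm, and we determine exactly which isometries have the Gruber--Lettl form over arbitrary Banach spaces.

The method of \cite{CHLZ} transports the uniqueness of metric midpoints from the domain to the target, which requires surjectivity. Our main step is instead a theorem of Liouville type: an isometry of a hyperspace that moves all sets by a bounded amount is the addition of a fixed set. The general problem is reduced to this case by an analysis of the extreme points of the dual balls. In finite dimensions, the Borsuk--Ulam theorem takes the place of any hypothesis on the range.

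\begin{mainthm}
Let $X$ and $Y$ be real Banach spaces, let $\cH$ stand for $\cK$ or for $\cC$, and let
\[
F:\cH(X)\longrightarrow\cH(Y)
\]
be an isometry. Assume one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim Y\le\dim X<\infty$.
\item $\cH=\cK$, and for every $y\in Y$,
\[
\liminf_{t\to\infty}\ t^{-1}\inf_{A\in\cK(X)}\dH(F(A),\{ty\})=0 .
\]
\item $\cH=\cC$, and
\[
\sup_{y\in Y,\ r\ge0}\ \inf_{A\in\cC(X)}\dH(F(A),y+rB_Y)<\infty .
\]
\end{enumerate}
Then there is a surjective linear isometry $T:X\to Y$ such that, with $D=F(\{0\})$,
\begin{equation}\label{eq:main}
F(A)=T[A]\oplus D\qquad(A\in\cH(X)).
\end{equation}
Conversely, every map of this form is an isometry, and it satisfies \textup{(b)} if $\cH=\cK$ and \textup{(c)} if $\cH=\cC$.
\end{mainthm}

Case (a) contains the theorem of \cite{GruberLettl}, and case (c) contains that of \cite{CHLZ}. The difficulty lies with nonsmooth norms, as the behavior of $\eps$-isometries shows. For smooth norms, cases (a) and (b) extend to $\eps$-isometries with error $2\eps$ (Theorem~\ref{thm:stable}). For polyhedral norms in dimension at least two, no such estimate holds with any constant (Theorem~\ref{thm:unstable}). The inequality in (a) cannot be relaxed by even one dimension, and for larger targets there may be no isometry $X\to Y$ at all (Propositions~\ref{prop:dimension} and~\ref{prop:nolinear}).

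Section~2 collects notation and three tools. Section~3 proves the Liouville-type theorem. Section~4 constructs $T$ in cases (a) and (b), and Section~5 shows in all three cases that $F$ stays within a bounded distance of a linear isometry. Section~6 completes the proof and derives consequences. Section~7 contains the counterexamples.

\section{Preliminaries}

All Banach spaces are real and nonzero. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$, and $\ext B_{X^*}$ is the set of extreme points of the dual ball. Every vector is normed by such an extreme point. The letters $u,v,w$ denote functionals, and $t^+=\max\{t,0\}$. A map $F$ between metric spaces is an \emph{$\eps$-isometry} if it changes no distance by more than $\eps$. For a map $F$ on a hyperspace we abbreviate $F(\{x\})$ to $F(x)$, and we put $D=F(0)$.

For $A\in\cC(X)$, let $\norm A=\sup_{a\in A}\norm a$ and $\sigma_A(v)=\sup_{a\in A}v(a)$. Then $\sigma_{A\oplus C}=\sigma_A+\sigma_C$, and separation gives
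\[
\sup_{a\in A}\dist(a,C)=\sup_{v\in B_{X^*}}\bigl(\sigma_A(v)-\sigma_C(v)\bigr).
\]
We use the following standard formulas without further mention:
\[
\dH(A,C)=\sup_{v\in B_{X^*}}\abs{\sigma_A(v)-\sigma_C(v)}
=\sup_{x\in X}\abs{\dist(x,A)-\dist(x,C)}.
\]
If $A$ is compact, $\sigma_A$ is weak$^*$ continuous on $B_{X^*}$. For $u\in S_{X^*}$, the half-ball $H_u=\{x\in B_X:u(x)\le0\}$ satisfies, by the Hahn--Banach theorem,
\begin{equation}\label{eq:halfball}
\sigma_{H_u}(v)=\min_{t\ge0}\norm{v-tu}.
\end{equation}

\begin{lemma}[Segments as test sets]\label{lem:segments}
For $A,C\in\cC(X)$,
\[
\dH(A,C)=\sup_I\abs{\dH(I,A)-\dH(I,C)},
\]
where $I$ runs through the closed line segments of $X$.
\end{lemma}

\begin{proof}
The triangle inequality gives ``$\ge$''. Let $a\in A$ and suppose that $\rho=\dist(a,C)>0$. Choose $u\in S_{X^*}$ with $u(a)-\sigma_C(u)=\rho$, and let $t=\operatorname{diam}A$. For $x\in S_X$, the segment $I=[a,a+tx]$ satisfies $\dH(I,A)\le t$ and $\dH(I,C)\ge\rho+tu(x)$. Letting $u(x)\to1$, we see that the supremum is at least $\rho$. The roles of $A$ and $C$ can be exchanged.
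\end{proof}

The next lemma is a form of the classical description of upper envelopes by representing measures; see \cite[Section~3]{Phelps}.

\begin{lemma}[Localization at a face]\label{lem:localization}
Let $J$ be a weak$^*$ closed face of $B_{X^*}$, let $u\in J$, and let $f$ be a weak$^*$ continuous function on $B_{X^*}$ with $f\le0$ on $J$. For every $\eta>0$ there is $z\in X$ such that
\[
f(w)^++w(z)\le u(z)+\eta\qquad(w\in B_{X^*}).
\]
In particular, $\norm z\le u(z)+\eta$.
\end{lemma}

\begin{proof}
For weak$^*$ continuous $g$ on $B_{X^*}$, put
\[
p(g)=\inf_{z\in X}\ \max_{w\in B_{X^*}}\bigl(g(w)+w(z)-u(z)\bigr).
\]
Then $p$ is sublinear, $g(u)\le p(g)\le\max g$, and $p(x)=u(x)$ for $x\in X$. Choose a linear functional $\mu\le p$ with $\mu(f^+)=p(f^+)$. It is a Radon probability measure with barycenter $u$. If $\mu$ were not carried by $J$, some weak$^*$ compact convex set $V\subseteq B_{X^*}\setminus J$ would have positive measure. Then $u$ would be a convex combination of points of $B_{X^*}$ with positive weight on a point of $V$, which is impossible since $J$ is a face. Hence $p(f^+)=0$.
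\end{proof}

\begin{lemma}[Distant points and long segments]\label{lem:far}
Let $u\in\ext B_{X^*}$, let $\cA\subseteq\cK(X)$ be finite, and let $N\ge1$. There is $z\in X$ with $\tau:=u(z)\ge N$ such that, for all $A\in\cA$ and $w\in B_{X^*}$,
\begin{gather}
N\abs{\sigma_A(w)-\sigma_A(u)}\le\tau-w(z)+1/N,\label{eq:far1}\\
\begin{aligned}
\abs{\dH(A,\{-z\})-\tau-\sigma_A(u)}&\le1/N,\\
\abs{\dH(A,[0,z])-\tau+\sigma_A(u)}&\le1/N.
\end{aligned}\label{eq:far2}
\end{gather}
\end{lemma}

\begin{proof}
Let $a=\max_{A\in\cA}\norm A$, and choose $x_0$ with $u(x_0)=N+1+2a$. Apply Lemma~\ref{lem:localization} with $J=\{u\}$, $\eta=1/N$ and
\[
f(w)=\abs{w(x_0)-u(x_0)}+N\max_{A\in\cA}\abs{\sigma_A(w)-\sigma_A(u)}.
\]
This gives \eqref{eq:far1}, and the choice $w=0$ gives $\tau\ge N+2a$. By \eqref{eq:far1}, the maximum of $w(z)\pm\sigma_A(w)$ on $B_{X^*}$ is within $1/N$ of $\tau\pm\sigma_A(u)$. With the plus sign this maximum is $\dH(A,\{-z\})$. With the minus sign it is at least $a$, so it equals $\max_w\abs{w(z)^+-\sigma_A(w)}=\dH(A,[0,z])$.
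\end{proof}

\section{Rigidity of isometries with bounded displacement}

\begin{theorem}[Bounded displacement]\label{thm:liouville}
Let $X$ be a Banach space, and let $\cH$ be $\cK$ or $\cC$. Suppose that $F:\cH(X)\to\cH(X)$ is an isometry with
\[
R:=\sup_{A\in\cH(X)}\dH(F(A),A)<\infty .
\]
Then $F(A)=A\oplus D$ for all $A\in\cH(X)$.
\end{theorem}

Put $g_A=\sigma_{F(A)}-\sigma_A$, so that $\abs{g_A}\le R$ on $B_{X^*}$. We must show that $g_A$ does not depend on $A$. Fix $x\in S_X$, and consider the isometric rays
\[
A_s=A+[0,sx],\qquad \sigma_{A_s}(v)=\sigma_A(v)+s\,v(x)^+\qquad(s\ge0).
\]
Given $A,C\in\cH(X)$, let $K\in\cH(X)$ be three times the closed symmetric convex hull of $A\cup C\cup F(A)\cup F(C)$. Then $\abs v_K:=\sigma_K(v)$ is a continuous seminorm on $X^*$, and the support functions of these four sets are $\frac13$-Lipschitz for it. For $u\in X^*$ with $u(x)=1$, let $M_u\in\cH(X)$ be the closure of $\{k-u(k)x:k\in K\}$. This is a flat set in $\ker u$, and
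\begin{equation}\label{eq:flat}
\sigma_{M_u}(v)=\abs{v-v(x)u}_K .
\end{equation}
In this section, $o(1)$ refers to $s\to\infty$ with all other parameters fixed.

\begin{lemma}[Comparison along rays]\label{lem:comparison}
For all $A,C\in\cH(X)$,
\[
\sigma_{F(A_s)}(v)-s-\sigma_A(v)\le g_C(v)+o(1)
\]
uniformly in $v\in B_{X^*}$.
\end{lemma}

\begin{proof}
The function $\phi=\sigma_A+g_C$ is $1$-Lipschitz for $\abs{\cdot}_K$. Put
\[
\beta_s=\sup_{v\in B_{X^*}}\bigl(\sigma_{F(A_s)}(v)-s-\phi(v)\bigr).
\]
Since $s\mapsto F(A_s)$ is an isometry, $\beta_s$ is nonincreasing. A functional norming $x$ shows that $\beta_s\ge-2R$. We have to prove that $\beta=\lim\beta_s\le0$.

\emph{Step 1: an almost normed vector.}
Choose $v_s\in B_{X^*}$ and $p_s\in F(A_s)$ with
\begin{equation}\label{eq:vs}
v_s(p_s)-s-\phi(v_s)\ge\beta_s-1/s .
\end{equation}
For every $v\in B_{X^*}$ we have $v(p_s)\le\beta_s+s+\phi(v)$, and therefore
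\[
\inf_{b\in K}(v-v_s)(p_s-b)=(v-v_s)(p_s)-\abs{v-v_s}_K\le1/s .
\]
The expression $(v-v_s)(p_s-b)$ is affine in $b$, and it is affine and weak$^*$ continuous in $v$ on the compact convex set $B_{X^*}$. By the minimax theorem \cite{Fan}, there is $b_s\in K$ for which it is at most $2/s$ for all $v\in B_{X^*}$. Thus $z_s=p_s-b_s$ satisfies
\begin{equation}\label{eq:zs}
\norm{z_s}\le v_s(z_s)+2/s .
\end{equation}
By \eqref{eq:vs}, $\norm{z_s}\to\infty$. Also, $\dist(z_s,[0,sx])\le R+\norm A+\norm K$. Hence
\begin{equation}\label{eq:direction}
z_s/\norm{z_s}\longrightarrow x,
\end{equation}
and \eqref{eq:zs} gives $v_s(x)\to1$. For large $s$, put $u_s=v_s/v_s(x)$.

\emph{Step 2: a second functional close to $v_s$.}
Fix $\lambda\ge1$, and set
\[
P_s=C+[0,\lambda z_s],\qquad Q_s=\lambda M_{u_s}.
\]
The sets $Q_s$ are uniformly bounded for large $s$, and $\sigma_{Q_s}(v_s)=0$. Evaluating at $v_s$, we get
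\[
\dH(F(P_s),F(Q_s))=\dH(P_s,Q_s)\ge\sigma_C(v_s)+\lambda\norm{z_s}-o(1).
\]
The right side tends to infinity, whereas $\sigma_{F(Q_s)}-\sigma_{F(P_s)}\le\norm{Q_s}+\norm C+2R$ on $B_{X^*}$. So there are $w_s\in B_{X^*}$ with
\begin{equation}\label{eq:ws}
\sigma_{F(P_s)}(w_s)-\sigma_{F(Q_s)}(w_s)\ge\sigma_C(v_s)+\lambda\norm{z_s}-o(1).
\end{equation}
Replacing $F(P_s)$ and $F(Q_s)$ by $P_s$ and $Q_s$ changes the left side by at most $2R$. With $N=2R+2\norm C+1$, we obtain for large $s$
\[
\bigl(\norm{z_s}-w_s(z_s)^+\bigr)+\abs{w_s-w_s(x)u_s}_K\le N/\lambda .
\]
Both terms are nonnegative. The bound on the first and \eqref{eq:direction} give $w_s(x)\to1$. Consequently,
\begin{equation}\label{eq:close}
w_s(z_s)\ge v_s(z_s)-N/\lambda,\qquad \abs{w_s-v_s}_K\le N/\lambda+o(1).
\end{equation}

\emph{Step 3: two estimates of $\sigma_{F(Q_s)}(w_s)$.}
Since $\dH(P_s,C)=\lambda\norm{z_s}$, we have $\sigma_{F(P_s)}(w_s)\le\sigma_{F(C)}(w_s)+\lambda\norm{z_s}$. Hence \eqref{eq:ws} and \eqref{eq:close} give
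\begin{equation}\label{eq:upper}
\sigma_{F(Q_s)}(w_s)\le\sigma_{F(C)}(w_s)-\sigma_C(v_s)+o(1)\le g_C(v_s)+N/\lambda+o(1).
\end{equation}

For the lower estimate, let $v\in B_{X^*}$ and $t=v(x)$. By \eqref{eq:flat},
\[
\sigma_{A_s}(v)-\sigma_{Q_s}(v)\le\sigma_A(tu_s)+st^+\le\max\{\sigma_A(u_s)+s,\ \sigma_A(-u_s)\},
\]
because the middle expression is convex in $t\in[-1,1]$. The difference $\sigma_{Q_s}-\sigma_{A_s}$ is bounded above on $B_{X^*}$, uniformly in $s$. Therefore $\dH(A_s,Q_s)\le s+\sigma_A(v_s)+o(1)$. Since $p_s=z_s+b_s$ with $b_s\in K$, it follows from \eqref{eq:close} and \eqref{eq:vs} that
\begin{align*}
\sigma_{F(Q_s)}(w_s)&\ge w_s(p_s)-\dH(A_s,Q_s)\\
&\ge v_s(p_s)-2N/\lambda-s-\sigma_A(v_s)-o(1)\\
&\ge\beta+g_C(v_s)-2N/\lambda-o(1).
\end{align*}
Comparison with \eqref{eq:upper} yields $\beta\le3N/\lambda$. Now let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
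Let $A,C\in\cH(X)$, and let $u\in S_{X^*}$ and $x\in S_X$ satisfy $u(x)=1$. Form $K$ and $M_u$ as above, fix $\delta>0$, and put $Q=A\oplus\delta M_u$. Evaluation at $u$ gives $\dH(A_s,Q)\ge s$, while $\sigma_{F(Q)}-\sigma_{F(A_s)}$ is bounded above on $B_{X^*}$, uniformly in $s$. So there are $w_s\in B_{X^*}$ with $\sigma_{F(A_s)}(w_s)-\sigma_{F(Q)}(w_s)\ge s-o(1)$, that is,
\begin{equation}\label{eq:last}
\delta\sigma_{M_u}(w_s)+g_Q(w_s)\le\sigma_{F(A_s)}(w_s)-s-\sigma_A(w_s)+o(1).
\end{equation}
The right side is at most $R-s(1-w_s(x)^+)+o(1)$, so $w_s(x)\to1$.

Lemma~\ref{lem:comparison} for the pair $A,Q$ bounds the right side of \eqref{eq:last} by $g_Q(w_s)+o(1)$. Hence $\sigma_{M_u}(w_s)\to0$, and so $\abs{w_s-u}_K\to0$. The same lemma for the pair $A,C$ gives $g_Q(w_s)\le g_C(w_s)+o(1)$. Now $\abs{g_Q-g_A}\le2\delta\norm{M_u}$ on $B_{X^*}$, and $g_A$, $g_C$ are continuous for $\abs\cdot_K$. In the limit,
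\[
g_A(u)\le g_C(u)+2\delta\norm{M_u}.
\]
Letting $\delta\to0$ and exchanging $A$ and $C$, we find that $g_A=g_C$ at every norm-attaining functional. These are dense by the Bishop--Phelps theorem. Thus $g_A=g_{\{0\}}=\sigma_D$ on $X^*$.
\end{proof}

\section{Recovering the linear part}

In this section $F:\cK(X)\to\cK(Y)$ is an $\eps$-isometry, where $\eps\ge0$. Conditions (a) and (b) are those of the Main Theorem. Let $\Gamma$ be the set of all $(u,v,\theta)\in B_{X^*}\times B_{Y^*}\times\{-1,1\}$ such that
\begin{equation}\label{eq:Gamma}
\abs{\sigma_{F(A)}(v)-\sigma_D(v)-\theta\sigma_A(u)}\le3\eps\qquad(A\in\cK(X)).
\end{equation}
It is compact for the weak$^*$ topologies. The following lemma adapts to hyperspaces the argument with long geodesics that underlies \cite{Figiel,ChengDongZhang,ChengDong}.

\begin{lemma}[Transfer of extreme functionals]\label{lem:transfer}
For every $u\in\ext B_{X^*}$ there are $v$ and $\theta$ with $(u,v,\theta)\in\Gamma$.
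\end{lemma}

\begin{proof}
Let $\cA\subseteq\cK(X)$ be finite with $\{0\}\in\cA$, let $N\ge1$, and take $z$ and $\tau$ from Lemma~\ref{lem:far}. Since $\dH([0,z],\{-z\})\ge2\tau$, there are $v\in B_{Y^*}$ and $\theta=\pm1$ such that $\ell(A)=\theta\sigma_{F(A)}(v)$ satisfies
\[
\ell([0,z])-\ell(\{-z\})\ge2\tau-\eps .
\]
We always have $\ell(A)-\ell(C)\le\dH(A,C)+\eps$. Comparing $A\in\cA$ with $[0,z]$ and with $\{-z\}$, we get from \eqref{eq:far2}
\[
-2\eps-1/N\le\ell(A)-\sigma_A(u)-\ell(\{-z\})-\tau\le\eps+1/N .
\]
Subtracting the case $A=\{0\}$ gives \eqref{eq:Gamma} for $A\in\cA$, with $3\eps+2/N$ in place of $3\eps$. The lemma follows by weak$^*$ compactness of $B_{Y^*}$.
\end{proof}

We need a converse. Call $F$ \emph{full} if for every $w\in\ext B_{Y^*}$ there is $(u,v,\theta)\in\Gamma$ with $u\ne0$ and $\theta v=w$. Recall Milman's theorem: a weak$^*$ compact set $W\subseteq B_{Y^*}$ with $\max_{w\in W}w(y)=\norm y$ for all $y$ contains $\ext B_{Y^*}$.

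\begin{lemma}[Fullness in finite dimensions]\label{lem:borsuk}
If \textup{(a)} holds, then $F$ is full.
\end{lemma}

\begin{proof}
Bounded subsets of $\cK(Y)$ are relatively compact, so we may define $G(A)=\lim_k k^{-1}F(kA)$ along a free ultrafilter on $\mathbb N$. Then $G$ is an isometry with $G(0)=\{0\}$. In particular, $G(A)\subseteq\norm AB_Y$. Moreover,
\[
\sigma_{G(A)}(v)=\theta\sigma_A(u)\qquad((u,v,\theta)\in\Gamma).
\]
Let $\Gamma_1$ be the compact set of triples in $\Gamma$ with $\norm u=1$. Let $\pi(A)$ be the Steiner point of $G(A)$ for some Euclidean structure on $Y$. It depends continuously on $A$ and lies in the relative interior of $G(A)$; see \cite{SchneiderBook}. We claim that
\begin{equation}\label{eq:separate}
\pi(A)\ne\pi(-x)\qquad\text{whenever }x\in S_X\text{ and }x\in A\subseteq B_X .
\end{equation}
Indeed, Lemma~\ref{lem:transfer} gives $(u,v,\theta)\in\Gamma_1$ with $u(x)=1$. The sets $G(A)$ and $G(-x)$ lie in $B_Y$, and their support values at $v$ are $1$ and $-1$ in some order. One of them is therefore contained in $\{v=-1\}$, while the relative interior of the other lies in $\{v>-1\}$. This proves \eqref{eq:separate}.

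Suppose that $\Gamma_1$ contains a triple $(u,v,-1)$. Then $\sigma_{G(B_X)}(v)=-1$, so $\norm{\pi(B_X)}=1$. Consider the two homotopies
\[
\pi\bigl((1-r)x+rB_X\bigr)-\pi(-x)
\quad\text{and}\quad
\pi(B_X)-\pi\bigl(-(1-r)x\bigr),
\]
where $x\in S_X$ and $0\le r\le1$. The first does not vanish, by \eqref{eq:separate}. The second starts where the first ends, and it does not vanish for $r>0$ because $\norm{\pi(-(1-r)x)}<1$. Together they deform the odd map $x\mapsto\pi(x)-\pi(-x)$ to a constant in $Y\setminus\{0\}$. Since $\dim Y\le\dim X$, this contradicts the Borsuk--Ulam theorem. Hence $\theta=1$ throughout $\Gamma_1$.

For $x\in S_X$, choose $(u,v,1)\in\Gamma_1$ with $u(x)=-1$. Then $v(\pi(x))=-1$, so $\pi$ maps $S_X$ into $S_Y$. By \eqref{eq:separate}, it identifies no antipodal points. If it omitted a point of $S_Y$, it would take values in a homeomorphic copy of $\R^{\dim Y-1}$, again contrary to the Borsuk--Ulam theorem. Thus every $y\in S_Y$ has the form $-\pi(x)$, and so $v(y)=1$ for some $(u,v,1)\in\Gamma_1$. Milman's theorem completes the proof.
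\end{proof}

\begin{lemma}[Fullness from the range condition]\label{lem:range}
If \textup{(b)} holds, then $F$ is full.
\end{lemma}

\begin{proof}
Given $y\in Y$, choose $t_k\to\infty$ and $A_k\in\cK(X)$ with
\begin{equation}\label{eq:Ak}
\dH(F(A_k),\{t_ky\})=o(t_k).
\end{equation}
Then $\norm{A_k}/t_k\to\norm y$. By Lemma~\ref{lem:transfer}, there are $(u_k,v_k,\theta_k)\in\Gamma$ with $\sigma_{A_k}(u_k)=\norm{A_k}$, and \eqref{eq:Gamma} gives $\theta_kv_k(y)\to\norm y$. By Milman's theorem, every $w\in\ext B_{Y^*}$ equals $\theta v$ for some $(u,v,\theta)\in\Gamma$. If $u=0$, then \eqref{eq:Gamma} and \eqref{eq:Ak} give $v(y)=0$ for all $y$, which is absurd.
\end{proof}

\begin{proposition}[Representation at extreme functionals]\label{prop:linear}
If \textup{(a)} or \textup{(b)} holds, there is a surjective linear isometry $T:X\to Y$ such that
\begin{equation}\label{eq:extreme}
\abs{\sigma_{F(A)}(w)-\sigma_{T[A]}(w)-\sigma_D(w)}\le3\eps
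\end{equation}
for all $A\in\cK(X)$ and $w\in\ext B_{Y^*}$.
\end{proposition}

\begin{proof}
Let $w\in\ext B_{Y^*}$. Since $F$ is full, $\Gamma$ contains triples $(u,\theta w,\theta)$ and $(u',-\theta'w,\theta')$ with $u,u'\ne0$. The function $\Sigma(A)=\sigma_A(u)+\sigma_A(u')$ is unbounded above, as one sees on symmetric segments. If $\theta\ne\theta'$, the two triples have the same middle entry, and \eqref{eq:Gamma} makes $\Sigma$ bounded. If $\theta=\theta'=-1$, then \eqref{eq:Gamma} and
\[
\sigma_{F(A)}(w)+\sigma_{F(A)}(-w)\ge0
\]
make $\Sigma$ bounded above. Hence $\theta=\theta'=1$. The same inequality now shows that $\Sigma$ is bounded below. Applied to singletons, this gives $u'=-u$.

Write $u_w$ for this $u$, and put $R=\norm D+3\eps$. By \eqref{eq:Gamma} for the two triples,
\[
\abs{w(y)-u_w(x)}\le R\qquad(x\in X,\ y\in F(x),\ w\in\ext B_{Y^*}).
\]
If $y_t\in F(tx)$ for $t>0$, it follows that $\norm{y_t/t-y_s/s}\le R/t+R/s$. So $Tx=\lim_{t\to\infty}y_t/t$ exists, and $w(Tx)=u_w(x)$ for all $w\in\ext B_{Y^*}$. Therefore $T$ is linear, $F(x)\subseteq Tx+RB_Y$, and \eqref{eq:extreme} holds. Furthermore, $\norm{Tx}=\lim\norm{F(tx)}/t=\norm x$.

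In case (a), $T$ is onto by dimension. In case (b), take $A_k$ as in \eqref{eq:Ak} and $a_k\in A_k$. By \eqref{eq:extreme}, $w(Ta_k-t_ky)\le R+o(t_k)$ uniformly in $w\in\ext B_{Y^*}$. Thus $T(a_k/t_k)\to y$. The range of $T$ is closed, so $T$ is onto.
\end{proof}

\section{Bounding the displacement}

The values of a support function at the extreme functionals do not determine the set, even up to a bounded error. In $\ell_\infty^n$, for example, they determine only the circumscribed box. The next proposition uses the isometry a second time to control the other directions. The finite-dimensional face in its proof is obtained by an argument of Dubins \cite{Dubins}.

\begin{proposition}[From extreme functionals to all functionals]\label{prop:compact}
Let $F:\cK(X)\to\cK(X)$ be an isometry such that $\abs{\sigma_{F(A)}(w)-\sigma_A(w)}\le R$ for all $A\in\cK(X)$ and $w\in\ext B_{X^*}$. Then $\dH(F(A),A)\le3R$ for all $A\in\cK(X)$.
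\end{proposition}

\begin{proof}
The hypothesis gives $F(x)\subseteq x+RB_X$ and $\norm{F(A)}\le\norm A+R$. The main point is that
\begin{equation}\label{eq:tube}
F(I)\subseteq I+RB_X\qquad\text{for every segment }I.
\end{equation}
Let $y\in F(I)$ and suppose that $\rho=\dist(y,I)>0$. Let $c\in I$ be a nearest point to $y$, and put $x=(y-c)/\rho$. Choose $u_1\in S_{X^*}$ with $u_1(y)-\sigma_I(u_1)=\rho$; necessarily $u_1(x)=1$. Let $L=\operatorname{span}(I\cup\{y\})$, and let $u$ be an extreme point of the weak$^*$ compact convex set $\{v\in B_{X^*}:v|_L=u_1|_L\}$. The smallest face of $B_{X^*}$ containing $u$ is
\[
J=\{v\in B_{X^*}:u+t(u-v)\in B_{X^*}\text{ for some }t>0\}.
\]
If $v,v'\in J$, then $u\pm t(v-v')\in B_{X^*}$ for small $t$. By the choice of $u$, restriction to $L$ is therefore injective on $J$. So $\dim J\le3$, and $J=B_{X^*}\cap\operatorname{aff}J$ is compact. Also, $v(x)=1$ for all $v\in J$.

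Put $r=4(\norm y+\norm{F(I)})$ and $E=[-rx,rx]$, and write $m_A(v)=-\sigma_A(-v)$ for the minimum of $v$ on $A$. By Carath\'eodory's theorem, each $v\in J$ can be written as $\frac14w+\frac34w'$ with $w\in J\cap\ext B_{X^*}$ and $w'\in B_{X^*}$. The hypothesis at $-w$ gives $q\in F(E)$ with $w(q)\le R-r$. Since $\norm q\le R+r$, we have $v(q)\le R+r/2$. Hence the function
\[
f(v)=m_{F(E)}(v)-R-r/2
\]
is nonpositive on $J$. Given $\eta>0$, take $z$ from Lemma~\ref{lem:localization}, and put $\tau=u(z)$ and $P=y+z+E$. Evaluation at $u$ gives
\begin{equation}\label{eq:PI}
\dH(F(P),F(I))=\dH(P,I)\ge\rho+\tau+r .
\end{equation}

Let $v\in B_{X^*}$. Since $\dH(P,\{y\})\le\norm z+r$ and $y\in F(I)$,
\[
\sigma_{F(P)}(v)-\sigma_{F(I)}(v)\le\sigma_{F(y)}(v)+\norm z+r-v(y)\le R+\tau+\eta+r .
\]
Next, comparing $P$ with $\{y+z\}$ and with $E$, we obtain
\begin{align*}
m_{F(P)}(v)&\le v(z)+\norm y+R+r,\\
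m_{F(P)}(v)&\le f(v)+\norm z+\norm y+R+r/2 .
\end{align*}
Both $f(v)+v(z)$ and $\norm z$ are at most $\tau+\eta$. Averaging the two inequalities gives
\[
\sigma_{F(I)}(-v)-\sigma_{F(P)}(-v)\le\norm{F(I)}+\norm y+R+\tau+\eta+\tfrac34r=R+\tau+\eta+r .
\]
Thus $\dH(F(P),F(I))\le R+\tau+\eta+r$. With \eqref{eq:PI}, this yields $\rho\le R+\eta$ and proves \eqref{eq:tube}.

Now write $I=[a,b]$, and choose $w\in\ext B_{X^*}$ norming $b-a$. There is $p\in F(I)$ with $w(p)\ge w(b)-R$, and by \eqref{eq:tube} there is $c\in I$ with $\norm{p-c}\le R$. Then $\norm{b-c}=w(b-c)\le2R$, so $\dist(b,F(I))\le3R$. The same holds for $a$, and by convexity $\dH(F(I),I)\le3R$. Finally, for $A\in\cK(X)$,
\[
\abs{\dH(I,F(A))-\dH(I,A)}=\abs{\dH(I,F(A))-\dH(F(I),F(A))}\le3R,
\]
and Lemma~\ref{lem:segments} applies.
\end{proof}

Support functions of noncompact sets are not weak$^*$ continuous on the dual ball, so case (c) needs a different argument. We use the rays of parallel bodies of Cheng, He, Liu and Zheng \cite[Sections~3--5]{CHLZ}, in an approximate form and applied to a partial inverse of $F$, together with the doubling argument of Hyers and Ulam \cite{HyersUlam}. We also use the following theorem of \v{S}emrl and V\"ais\"al\"a \cite{SemrlVaisala}; see also \cite{Dilworth}. If $f:X\to Y$ is an $\eps$-isometry of Banach spaces with $\sup_{y\in Y}\dist(y,f[X])<\infty$, then $f-T$ is bounded for some surjective linear isometry $T:X\to Y$.

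\begin{proposition}[Isometries whose range is near all balls]\label{prop:balls}
If an isometry $F:\cC(X)\to\cC(Y)$ satisfies \textup{(c)}, there is a surjective linear isometry $T:X\to Y$ with $\sup_A\dH(F(A),T[A])<\infty$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ and sets $G(y,r)\in\cC(X)$ with
\[
\dH\bigl(F(G(y,r)),y+rB_Y\bigr)\le\delta\qquad(y\in Y,\ r\ge0),
\]
and write $G(y)=G(y,0)$. In this proof, support functions are restricted to the dual unit spheres, and $\norm\cdot_\infty$ is the supremum norm there.

\emph{Step 1: the direction of the rays.}
The set $A=\frac12(G(y)\oplus G(y,2r))$ is within $r+\delta$ of both $G(y)$ and $G(y,2r)$. So $F(A)$ is within $r+2\delta$ of both $\{y\}$ and $y+2rB_Y$. This forces $\abs{\sigma_{F(A)}(v)-v(y)-r}\le2\delta$ on $S_{Y^*}$, whence $\dH(A,G(y,r))\le3\delta$. In terms of $\gamma(r)=\sigma_{G(y,r)}-\sigma_{G(y)}$, we have $\norm{\gamma(r)-\gamma(2r)/2}_\infty\le3\delta$. Hence $2^{-k}\gamma(2^k)$ converges uniformly to a continuous function $\varphi$, and
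\begin{equation}\label{eq:hyers}
\norm{\gamma(2^k)-2^k\varphi}_\infty\le6\delta .
\end{equation}
Clearly $\norm\varphi_\infty=1$ and $\varphi(v)+\varphi(-v)\ge0$. Since $\dH(G(y,r),G(y',r))$ is bounded in $r$, the function $\varphi$ does not depend on $y$.

For bounded $h$ on $S_{X^*}$, put
\[
p(h)=\lim_{r\to\infty}\bigl(\norm{h+r\varphi}_\infty-r\bigr).
\]
The limit is nonincreasing, and $p$ is sublinear. For $C\in\cC(Y)$, put $\rho(y,C)=\sup_{v\in S_{Y^*}}(v(y)-\sigma_C(v))$. Then $\rho(y,C)^+=\dist(y,C)$, and $\dH(y+rB_Y,C)=r+\rho(y,C)$ for large $r$. From \eqref{eq:hyers} we get
\begin{equation}\label{eq:rho}
\abs{\rho(y,F(A))-p(\sigma_{G(y)}-\sigma_A)}\le7\delta\qquad(y\in Y,\ A\in\cC(X)).
\end{equation}

\emph{Step 2: $\varphi\equiv1$.}
Let $h=\sigma_A-\sigma_C$. By \eqref{eq:rho},
\[
\norm h_\infty=\sup_{y\in Y}\abs{\dist(y,F(A))-\dist(y,F(C))}\le\max\{p(h),p(-h)\}+14\delta .
\]
Dilating $A$ and $C$ removes the term $14\delta$. Given $u\in S_{X^*}$, take $A=B_X$ and $C=H_u$. Then $0\le h\le1=h(u)$, so for one choice of sign,
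\[
\norm{\varphi\pm h}_\infty\ge1+p(\pm h)\ge2 .
\]
Thus there are $v_k\in S_{X^*}$ with $h(v_k)\to1$ and $\abs{\varphi(v_k)}\to1$. By \eqref{eq:halfball}, $v_k\to u$ in norm, and hence $\abs{\varphi(u)}=1$.

If $\dim X\ge2$, connectedness of $S_{X^*}$ gives $\varphi\equiv1$. If $\dim X=1$, the only other possibility is $\varphi=\sigma_{\{e\}}$ with $e\in S_X$. Since $p(h+t\varphi)=p(h)+t$, inequality \eqref{eq:rho} would then give
\[
\rho(y,F(-te))\ge\rho(y,D)+t-14\delta\ge t-\norm D-14\delta\qquad(y\in Y).
\]
This fails for large $t$ and $y\in F(-te)$.

\emph{Step 3: the point map.}
Now $p(h)=\sup h$. Taking positive parts in \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:excess}
\Bigl|\dist(y,F(A))-\sup_{a\in G(y)}\dist(a,A)\Bigr|\le7\delta .
\end{equation}
For each $x\in X$ choose $f(x)\in F(x)$. By \eqref{eq:excess}, $G(f(x))\subseteq x+7\delta B_X$. Hence $\dH(F(x),\{f(x)\})\le8\delta$, and $f$ is a $16\delta$-isometry. Using \eqref{eq:excess} again,
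\begin{equation}\label{eq:distances}
\abs{\dist(f(x),F(A))-\dist(x,A)}\le14\delta\qquad(x\in X,\ A\in\cC(X)).
\end{equation}
For $A=G(y)$ and $x\in A$, this gives $\norm{f(x)-y}\le15\delta$. By the theorem quoted above, $f-T$ is bounded for a surjective linear isometry $T$. Then \eqref{eq:distances} bounds $\abs{\dist(Tx,F(A))-\dist(Tx,T[A])}$ uniformly in $x$ and $A$. Since $T$ is onto, the proposition follows.
\end{proof}

\section{Proof of the main theorem and consequences}

\begin{proof}[Proof of the Main Theorem]
In case (a) we have $\cC=\cK$. In cases (a) and (b), take $T$ from Proposition~\ref{prop:linear} with $\eps=0$. The isometry $A\mapsto T^{-1}[F(A)]$ satisfies the hypothesis of Proposition~\ref{prop:compact} with $R=\norm D$, so it has bounded displacement. In case (c), Proposition~\ref{prop:balls} provides $T$ with the same property. Theorem~\ref{thm:liouville} now gives $T^{-1}[F(A)]=A\oplus T^{-1}[D]$, which is \eqref{eq:main}.

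Conversely, a map of the form \eqref{eq:main} is an isometry by the additivity of support functions. It satisfies $\dH(F(T^{-1}[C]),C)=\norm D$ for every $C\in\cH(Y)$, which implies (b) or (c).
\end{proof}

If $F$ is surjective, its range contains a singleton, so $D$ is a point and $F$ is induced by an affine isometry. This is the situation of \cite{Schneider1975,CHLZ}. We do not know whether the balls in (c) can be replaced by singletons. For uniformly convex targets, a linear part exists with no hypothesis on the range.

\begin{corollary}[Uniformly convex targets]\label{cor:convex}
Let $Y$ be uniformly convex, and let $F:\cK(X)\to\cK(Y)$ be an isometry. Then $\{Tx\}=\lim_{t\to\infty}t^{-1}F(tx)$ defines a linear isometry $T:X\to Y$. If $T$ is onto, then \eqref{eq:main} holds. If $Y$ is a Hilbert space and $\Pi$ is the orthogonal projection onto $T[X]$, then
\[
\Pi[F(A)]=T[A]+\Pi[D]\qquad(A\in\cK(X)).
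\]
\end{corollary}

\begin{proof}
Let $x\in S_X$, and take $(u,v,\theta)\in\Gamma$ with $u(x)=-1$. If $A\subseteq B_X$ and $\theta\sigma_A(u)=-1$, then
\[
t^{-1}F(tA)\subseteq\{y:\norm y\le1+\norm D/t,\ v(y)\le-1+\norm D/t\}.
\]
By uniform convexity, $t^{-1}F(tA)$ converges to the unique point $e\in S_Y$ with $v(e)=-1$. If $\theta=-1$, this applies to both $\{-x\}$ and $[-x,x]$, which is impossible since their distance is $2$. Hence $\theta=1$, and $t^{-1}F(tx)\to\{e\}$. So $T$ is a well-defined isometry with $T0=0$. It preserves midpoints because $Y$ is strictly convex, and it is therefore linear. If $T$ is onto, then (b) holds.

If $Y$ is a Hilbert space, so is $X$, and $u$ and $v$ are represented by $-x$ and $-Tx$. By \eqref{eq:Gamma}, $\sigma_{F(A)}=\sigma_{T[A]}+\sigma_D$ at every unit vector of $T[X]$. This is the last assertion.
\end{proof}

The density hypothesis in the next theorem holds if $Y$ is G\^ateaux smooth, since every norm-attaining element of $S_{Y^*}$ is then extreme.

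\begin{theorem}[Stability]\label{thm:stable}
Suppose that $\ext B_{Y^*}$ is weak$^*$ dense in $S_{Y^*}$. If an $\eps$-isometry $F:\cK(X)\to\cK(Y)$ satisfies \textup{(a)} or \textup{(b)}, there is a surjective linear isometry $T:X\to Y$ with
\[
\dH\bigl(F(A),T[A]+F(0)\bigr)\le2\eps\qquad(A\in\cK(X)).
\]
The constant $2$ in this inequality is best possible.
\end{theorem}

\begin{proof}
Take $T$ from Proposition~\ref{prop:linear}. We may assume that $Y=X$ and that $T$ is the identity. By density, \eqref{eq:extreme} holds on all of $S_{X^*}$, so $F$ moves no set by more than $R=\norm D+3\eps$.

Fix $A$ and $u\in\ext B_{X^*}$. Apply Lemma~\ref{lem:far} to $\cA=\{\{0\},A,D,F(A)\}$ with $N$ large, and put $P=[0,z]$. Let $C$ be $D$ or $F(A)$. Then $\dH(F(P),C)\ge\tau-R-\norm C$, while $\sigma_C-\sigma_{F(P)}\le R+\norm C$ on $B_{X^*}$. Hence
\[
\dH(F(P),C)=\max_{w\in B_{X^*}}\bigl(\sigma_{F(P)}(w)-\sigma_C(w)\bigr),
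\]
and every maximizer satisfies $w(z)\ge\tau-2R-2\norm C$. By \eqref{eq:far1}, at the maximizers for either choice of $C$, both $\sigma_D$ and $\sigma_{F(A)}$ are within $O(1/N)$ of their values at $u$. Together with \eqref{eq:far2}, this gives
\begin{align*}
\dH(F(P),D)-\dH(F(P),F(A))&=\sigma_{F(A)}(u)-\sigma_D(u)+O(1/N),\\
\dH(P,\{0\})-\dH(P,A)&=\sigma_A(u)+O(1/N).
\end{align*}
The left sides differ by at most $2\eps$. Let $N\to\infty$ and use density again.

For sharpness, let $e\in S_X$, and let $F$ exchange $\{0\}$ and $\{\eps e\}$ and fix all other sets. This is an $\eps$-isometry for which $T$ must be the identity, and equality holds at $A=\{\eps e\}$.
\end{proof}

\section{Limits of the rigidity}

\begin{theorem}[Instability]\label{thm:unstable}
Let $2\le n=\dim X<\infty$, and suppose that $B_{X^*}$ has a face of dimension $n-1$. For every $\eps>0$ there is an $\eps$-isometry $F:\cK(X)\to\cK(X)$ such that
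\[
\sup_{A\in\cK(X)}\dH(F(A),\Phi(A))\ge1/2
\]
for every isometry $\Phi:\cK(X)\to\cK(X)$.
\end{theorem}

\begin{proof}
The face has the form $J=\{v\in B_{X^*}:v(x)=1\}$ with $x\in S_X$. Choose linearly independent $w_1,\dots,w_n\in J$, and let $u$ be their mean. For small $\delta>0$, the set $W=\{v\in S_{X^*}:\norm{v-u}\le\delta\}$ is a ball in the affine hull of $J$. Its points are convex combinations of the $w_i$ with all coefficients at least $1/(2n)$.

Define $m(A)\in X$ by $w_i(m(A))=\min_{a\in A}w_i(a)$ for all $i$. For $v\in W$, the function $A\mapsto v(m(A))$ is $1$-Lipschitz. Every $w_i$ is nonnegative on $A-m(A)$, so there is $c>0$, independent of $\delta$, with
\begin{equation}\label{eq:size}
\sigma_A(v)-v(m(A))\ge c\norm{A-m(A)}\qquad(v\in W).
\end{equation}
Call $A$ \emph{small} if $\norm{A-m(A)}\le1/c$. Let $E=\lambda H_u$, where by \eqref{eq:halfball} we take $\lambda$ so large that $\sigma_E(v)\ge1+1/c$ whenever $v\in S_{X^*}$ and $\norm{v-u}\ge\delta$. Define
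\[
F(A)=\begin{cases}
\co\bigl((A+E)\cup\{m(A)+x\}\bigr)&\text{if $A$ is small},\\
A+E&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:size} and the choice of $\lambda$, we have for every $A$ and $v\in S_{X^*}$
\[
\sigma_{F(A)}(v)=\begin{cases}
\max\{\sigma_A(v)+\sigma_E(v),\ v(m(A))+1\}&\text{if }\norm{v-u}\le\delta,\\
\sigma_A(v)+\sigma_E(v)&\text{if }\norm{v-u}\ge\delta.
\end{cases}
\]
In particular, $F$ is nonexpansive.

Suppose that $\dH(A,C)=\sigma_A(v)-\sigma_C(v)$ with $v\in S_{X^*}$. If $v\notin W$ or $C$ is not small, evaluation at $v$ gives $\dH(F(A),F(C))\ge\dH(A,C)$. Otherwise, the convex function $\sigma_{A-m(C)}$ attains its maximum on $W$ at some $v'$ with $\norm{v'-u}=\delta$, and $\sigma_{C-m(C)}$ is $1/c$-Lipschitz. Therefore
\[
\dH(F(A),F(C))\ge\sigma_A(v')-\sigma_C(v')\ge\dH(A,C)-2\delta/c .
\]
So $F$ is an $\eps$-isometry when $\delta$ is small.

The map $F$ has bounded displacement. By Theorem~\ref{thm:liouville}, any isometry $\Phi$ at finite distance from $F$ is the addition of a fixed set, so $\sigma_{\Phi(A)}(u)-\sigma_A(u)$ is constant. But $\sigma_{F(A)}(u)-\sigma_A(u)$ equals $1$ for singletons and $0$ for large balls.
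\end{proof}

A normed plane is either smooth or has an edge in its dual ball. Theorems~\ref{thm:stable} and~\ref{thm:unstable} thus show that, for a normed plane $X$, the isometries of $\cK(X)$ into itself are Hyers--Ulam stable if and only if $X$ is smooth.

\begin{proposition}[Sharpness of the dimension condition]\label{prop:dimension}
If $X$ is a proper subspace of a finite-dimensional normed space $Y$, there is an isometry $\cK(X)\to\cK(Y)$ that is not of the form $A\mapsto T[A]+D$ for any linear map $T$.
\end{proposition}

\begin{proof}
Put $\kappa(A)=\min\{1,\norm A\}$ and
\[
F(A)=A+\kappa(A)B_Y+(1-\kappa(A))B_X .
\]
For $v\in S_{Y^*}$ and $\alpha=\norm{v|_X}$, we have $\sigma_{F(A)}(v)=\sigma_A(v|_X)+\alpha+(1-\alpha)\kappa(A)$. This is $1$-Lipschitz in $A$, and the functionals with $\alpha=1$ show that $F$ is an isometry. For $\alpha=0$, the function $x\mapsto\sigma_{F(x)}(v)=\min\{1,\norm x\}$ is not affine.
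\end{proof}

Our last result shows that the theorem of Godefroy and Kalton has no counterpart for hyperspaces, and that Corollary~\ref{cor:convex} needs a hypothesis on $Y$.

\begin{proposition}[An isometry without a linear part]\label{prop:nolinear}
Let $X=\ell_\infty^n$ with $n>200$. There is a finite-dimensional normed space $Y$ such that $\cK(X)$ embeds isometrically into $\cK(Y)$, but $X$ does not embed isometrically into $Y$.
\end{proposition}

\begin{proof}
Let $m=2^n$, and let $q:\ell_1^m\to X$ be the linear map sending the unit vector basis onto the vertices of $B_X$. Then $q$ maps the unit ball onto $B_X$. Let $Y$ be $\R^m$ with the norm
\[
\norm y_Y=\max\{\norm{qy},\ \norm y_1/10\},
\]
and put $G(x)=\{y:qy=x,\ \norm y_1\le2\norm x\}$.

A standard estimate shows that $G$ is Lipschitz. Let $y\in G(x)$, $t=\norm{x'-x}>0$ and $a=\norm{x'}$. Choose preimages $y_0,y_1$ of $x'$ with $\norm{y_0}_1=a$ and $\norm{y_1-y}_1=t$, so that $\norm{y_1}_1\le2a+3t$. The point
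\[
y'=\frac{a\,y_1+3t\,y_0}{a+3t}
\]
lies in $G(x')$, and $\norm{y'-y_1}_1\le9t$. Hence $\norm{y'-y}_Y\le t$. It follows that
\[
F(A)=\co\bigcup_{x\in A}G(x)
\]
is a nonexpansive map $\cK(X)\to\cK(Y)$. Since $q:Y\to X$ is a contraction and $q[F(A)]=A$, the map $F$ is an isometry.

If $X$ embedded isometrically into $Y$, it would embed linearly isometrically by \cite{GodefroyKalton}. Let $e_1,\dots,e_n\in Y$ be the images of the unit vectors. We have $\norm\cdot_Y\le\norm\cdot_1\le10\norm\cdot_Y$. Averaging over signs and using Khintchine's inequality with its best constant $1/\sqrt2$, we would get
\[
10\ge\operatorname{Ave}_{\pm}\Bigl\lVert\sum_{i=1}^n\pm e_i\Bigr\rVert_1
\ge\frac1{\sqrt2}\Bigl(\sum_{i=1}^n\norm{e_i}_1^2\Bigr)^{1/2}\ge\sqrt{n/2},
\]
contrary to $n>200$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BhatiaSemrl}
R.~Bhatia and P.~\v{S}emrl,
\emph{Approximate isometries on Euclidean spaces},
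Amer. Math. Monthly \textbf{104} (1997), 497--504.

\bibitem{ChengDong}
L.~Cheng and Y.~Dong,
\emph{A note on the stability of nonsurjective $\varepsilon$-isometries of Banach spaces},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4837--4844.

\bibitem{ChengDongZhang}
L.~Cheng, Y.~Dong, and W.~Zhang,
\emph{On stability of nonlinear non-surjective $\varepsilon$-isometries of Banach spaces},
J. Funct. Anal. \textbf{264} (2013), 713--734.

\bibitem{CHLZ}
L.~Cheng, W.~He, C.~Liu, and Z.~Zheng,
\emph{Surjective Hausdorff isometries of hyperspaces of bounded closed convex sets},
arXiv:2609.18252 (2026).

\bibitem{ChengZheng2021}
L.~Cheng and Z.~Zheng,
\emph{A convex set-valued version of the Mazur--Ulam theorem on Asplund spaces},
J. Math. Anal. Appl. \textbf{498} (2021), 124932.

\bibitem{ChengZheng2022}
L.~Cheng and Z.~Zheng,
\emph{A set-valued extension of the Mazur--Ulam theorem},
Studia Math. \textbf{263} (2022), 121--139.

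\bibitem{Dilworth}
S.~J.~Dilworth,
\emph{Approximate isometries on finite-dimensional normed spaces},
Bull. London Math. Soc. \textbf{31} (1999), 471--476.

\bibitem{Dubins}
L.~E.~Dubins,
\emph{On extreme points of convex sets},
J. Math. Anal. Appl. \textbf{5} (1962), 237--244.

\bibitem{Fan}
K.~Fan,
\emph{Minimax theorems},
Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{Figiel}
T.~Figiel,
\emph{On non linear isometric embeddings of normed linear spaces},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 185--188.

\bibitem{Foertsch}
T.~Foertsch,
\emph{Isometries of spaces of convex compact subsets of $CAT(0)$-spaces},
arXiv:math/0404380 (2004).

\bibitem{GodefroyKalton}
G.~Godefroy and N.~J.~Kalton,
\emph{Lipschitz-free Banach spaces},
Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GruberLettl}
P.~M.~Gruber and G.~Lettl,
\emph{Isometries of the space of convex bodies in Euclidean space},
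Bull. London Math. Soc. \textbf{12} (1980), 455--462.

\bibitem{HyersUlam}
D.~H.~Hyers and S.~M.~Ulam,
\emph{On approximate isometries},
Bull. Amer. Math. Soc. \textbf{51} (1945), 288--292.

\bibitem{MazurUlam}
S.~Mazur and S.~Ulam,
\emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es},
C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

\bibitem{Phelps}
R.~R.~Phelps,
\emph{Lectures on Choquet's Theorem},
2nd ed., Lecture Notes in Math. 1757, Springer, Berlin, 2001.

\bibitem{Schneider1975}
R.~Schneider,
\emph{Isometrien des Raumes der konvexen K\"orper},
Colloq. Math. \textbf{33} (1975), 219--224.

\bibitem{SchneiderBook}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge Univ. Press, Cambridge, 2014.

\bibitem{SemrlVaisala}
P.~\v{S}emrl and J.~V\"ais\"al\"a,
\emph{Nonsurjective nearisometries of Banach spaces},
J. Funct. Anal. \textbf{198} (2003), 268--278.

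\bibitem{Vestfrid}
I.~A.~Vestfrid,
\emph{Stability of almost surjective $\varepsilon$-isometries of Banach spaces},
J. Funct. Anal. \textbf{269} (2015), 2165--2170.

\bibitem{ZZL2018}
Y.~Zhou, Z.~Zhang, and C.~Liu,
\emph{On representation of isometric embeddings between Hausdorff metric spaces of compact convex subsets},
Houston J. Math. \textbf{44} (2018), 917--925.

\bibitem{ZZL2021}
Y.~Zhou, Z.~Zhang, and C.~Liu,
\emph{Representation of surjective additive isometric embeddings between Hausdorff metric spaces of compact convex subsets in finite-dimensional Banach spaces},
Studia Math. \textbf{257} (2021), 111--119.

\end{thebibliography}

\end{document}
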